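\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry,amssymb,tikz}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\Fib}{\mathcal S^{2m-k,k}}
\newcommand{\WD}{\mathcal W_{D_m}}
\newcommand{\WC}{\mathcal W_{C_{m-1}}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\eps}{\varepsilon}

\title[Two-block Springer fibers via the last coordinate]{Two-block Springer fibers of types C and D:\\ a short proof via the last coordinate}
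\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Stroppel and Wilbert which describes the Weyl group action on the homology of two-block Springer fibers of types $C$ and $D$ by a skein calculus for marked cup diagrams. The main point is that this homology embeds into that of a product of spheres. We prove it by projecting to the last sphere: by induction, each Leray sheaf is constant or supported in at most two points. We also obtain the component group action, the identification with induced modules, the decomposition into irreducibles, and the cohomology rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and summary}
Springer \cite{Spr76} showed that the Weyl group of a complex reductive group acts on the cohomology of every Springer fiber, although in general it does not act on the fiber itself. For nilpotent elements with two Jordan blocks the action can be made concrete. The fiber is then homeomorphic to a subspace of a product of $2$-spheres, the Weyl group acts on this product, and the homology of the fiber is a stable subspace of the homology of the product. In type $A$ this is due to Russell and Tymoczko \cite{RT11}, \cite{Rus11}, building on \cite{Kho04}. In types $C$ and $D$ it is the main result of Stroppel and Wilbert \cite{SW19}.

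Most of the difficulty lies in showing that the homology of the fiber injects into that of the product. In this article we deduce the injectivity from a single induction on the number of spheres. The rest is a short calculation with square-free polynomials. Theorems~\ref{thmA}--\ref{thmD} below are the four theorems of the introduction of \cite{SW19}, in the same order. Their proofs use nothing beyond textbook algebraic topology.

\subsubsection*{Assumption}
We fix $m\geq 2$ and $1\leq k\leq m$, with $k$ odd or $k=m$. These are the conditions for $(2m-k,k)$ to be a two-block Jordan type in $\mathfrak{so}_{2m}$.

\subsection{Cup diagrams and topological Springer fibers}
We use the diagrams of \cite{LS13}, \cite{SW19}. Place vertices $1,\ldots,m$ on the top edge of a rectangle. In a \emph{cup diagram} each vertex is either joined to another vertex by a \emph{cup} or to the bottom edge by a \emph{ray}, without crossings. We write cups as $(u,v)$ with $u<v$. A component is \emph{exposed} if it can be reached from the left edge without crossing the diagram. So the exposed components are the leftmost ray and the cups which are neither nested in another cup nor to the right of a ray. Each exposed component may carry one \emph{marker}.

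The \emph{sign} of a component is $-1$ if it is marked and $+1$ otherwise. The \emph{parity} of a diagram is $(-1)^{\#\text{cups}+\#\text{markers}}$. Let $C^\eps(m,l)$ be the set of diagrams on $m$ vertices with $l$ cups and parity $\eps$. The union of the sets $C^+(m,l)$ is the set $C_{\mathrm{KL}}(m)$ of \cite{SW19}.

\begin{defi}\label{def:spaces}
Let $m=2l+r$, and let $w=(w_1,\ldots,w_r)$ be a word whose letters are points of the unit sphere $\Sph\subseteq\mathbb R^3$. For $\ba\in C^\eps(m,l)$ let $S_\ba(w)\subseteq(\Sph)^m$ be given by the equations
\begin{itemize}
\item $x_u=-\sigma x_v$ if $(u,v)$ is a cup of sign $\sigma$,
\item $x_u=\sigma w_t$ if the $t$-th ray from the left starts at $u$ and has sign $\sigma$.
\end{itemize}
Put $Y^\eps_m(w)=\bigcup_{\ba\in C^\eps(m,l)}S_\ba(w)$. With $p=(0,0,1)$ and $q=(1,0,0)$, the \emph{topological Springer fiber} is
\[
\Fib=Y^+_m(-p,q,\ldots,q),
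\]
where the word has length $m-2\lfloor k/2\rfloor$. It is empty if $k$ is even.
\end{defi}

\begin{rem}\label{rem:homeo}
This is the space $\mathcal S^{2m-k,k}_{\mathrm{KL}}$ of \cite{SW19}. By \cite[Theorems A and B]{Wil18} it is homeomorphic to the Springer fiber of Jordan type $(2m-k,k)$ for $\mathrm{SO}_{2m}$, and to the one of Jordan type $(2m-k-1,k-1)$ for $\mathrm{Sp}_{2m-2}$. This explains the name, but is not used in the proofs.
\end{rem}

\subsection{The Weyl group and component group actions}
For $U\subseteq\{1,\ldots,m\}$ let $z_U=\prod_{u\in U}z_u$ denote the class in $H_{2|U|}((\Sph)^m)$ of the product of the spheres indexed by $U$. In this way $H_*((\Sph)^m)$ becomes the space of square-free polynomials in $z_1,\ldots,z_m$. To a cup diagram $\ba$ we attach the product
\begin{equation}\label{eq:L}
L_\ba=\prod_{\text{cups }(u,v)\text{ of }\ba}(\sigma_{uv}z_u-z_v),
\end{equation}
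where $\sigma_{uv}$ is the sign of the cup. When expanded, this is the line diagram sum of \cite{SW19}.

\begin{prop}\label{prop:intro}
The inclusion induces an injection $\gamma\colon H_*(\Fib)\to H_*((\Sph)^m)$. The $L_\ba$ with $\ba\in C^+(m,j)$ and $0\leq j\leq\lfloor k/2\rfloor$ form a basis of its image.
\end{prop}

We identify such a diagram $\ba$ with the class $\gamma^{-1}(L_\ba)\in H_{2j}(\Fib)$. This is the diagrammatic homology basis of \cite{SW19}.

\subsubsection*{The Weyl group action}
Let $s_i$, $1\leq i<m$, exchange the coordinates $i$ and $i+1$ of $(\Sph)^m$. Let $d$ replace $x_1$ by $-x_1$, and put $s_0=ds_1d$. The maps $s_0,\ldots,s_{m-1}$ generate a right action of the Weyl group $\WD$ of signed permutations with an even number of sign changes. We use the following pictures, in which all other strands are vertical and unmarked:
\[
d=\;\begin{tikzpicture}[baseline=7pt,thick]
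\draw (0,0)--(0,.7); \fill (-.08,.27) rectangle (.08,.43);
\node[above] at (0,.7) {$\scriptstyle 1$};
\end{tikzpicture}\;,
\qquad\quad
s_i=\begin{tikzpicture}[baseline=7pt,thick]
\draw (0,0)--(.6,.7); \draw (.6,0)--(0,.7);
\node[above] at (0,.7) {$\scriptstyle i$}; \node[above] at (.6,.7) {$\scriptstyle i+1$};
\end{tikzpicture},
\qquad\quad
e_i=\begin{tikzpicture}[baseline=7pt,thick]
\draw (0,0)..controls (0,.35) and (.6,.35)..(.6,0);
\draw (0,.7)..controls (0,.35) and (.6,.35)..(.6,.7);
\node[above] at (0,.7) {$\scriptstyle i$}; \node[above] at (.6,.7) {$\scriptstyle i+1$};
\end{tikzpicture}.
\]
The picture of $s_0$ is the stack $d,s_1,d$, that is, a crossing with a marker on each of its two left legs.

\begin{introthm}\label{thmA}
The image of $\gamma$ is stable under $\WD$, so that $\ba.s=\gamma^{-1}(\gamma(\ba).s)$ defines a grading-preserving right action on $H_*(\Fib)$. For any expression $s=s_{i_1}\cdots s_{i_n}$, the element $\ba.s$ is computed as follows. Place the pictures of $s_{i_1},\ldots,s_{i_n}$ successively on top of $\ba$, replace each crossing by the sum of its two smoothings, and then apply these rules:
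\begin{enumerate}
\item[(R1)] two markers on the same component cancel;
\item[(R2)] a circle is replaced by the scalar $-2$ if it is unmarked, and by $0$ if it has one marker;
\item[(R3)] a diagram is zero if one of its components has both ends on the bottom edge.
\end{enumerate}
\end{introthm}

The Weyl group $\WC$ acts by restriction, as the subgroup generated by $s_0s_1,s_2,\ldots,s_{m-1}$.

\subsubsection*{The component group action}
The component group $A$ for the Jordan type $(2m-k-1,k-1)$ in $\mathfrak{sp}_{2m-2}$ is a product of groups of order two, with one generator for each distinct nonzero even part. It is trivial if $k$ is even. Following \cite{SW19}, we let every generator act on $(\Sph)^m$ by $d$. To \emph{toggle} an exposed component means to reverse its sign.

\begin{introthm}\label{thmB}
The formula $\alpha.\ba=\gamma^{-1}(\alpha.\gamma(\ba))$ defines a grading-preserving action of $A$ on $H_*(\Fib)$ which commutes with $\WC$. A generator fixes $\ba$ if vertex $1$ lies on a ray. Otherwise it toggles both the cup at vertex $1$ and the leftmost ray.
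\end{introthm}

\subsection{Connection to Springer theory}
By Proposition~\ref{prop:intro}, the module $H_*(\Fib)$ is the part of $H_*(\mathcal S^{m,m})$ of degree at most $k$. The latter module is induced.

\begin{introthm}\label{thmC}
There are isomorphisms of right $\WD$-modules and of right $\WC$-modules, respectively,
\[
H_*(\mathcal S^{m,m})\cong\C\otimes_{\C[S_m]}\C[\WD],\qquad
H_*(\mathcal S^{m,m})\cong\C\otimes_{\C[S_{m-1}]}\C[\WC].
\]
\end{introthm}

The irreducible constituents in each degree are determined in Corollary~\ref{cor:irreps}.

\subsection{An application to cohomology rings}
Let $X_i$ be the degree two class pulled back from the $i$-th sphere, and write $X_I=\prod_{i\in I}X_i$. We write $I^c$ for the complement of $I$ in $\{1,\ldots,m\}$.

\begin{introthm}\label{thmD}
As a graded algebra, $H^*(\Fib)$ is the quotient of $\C[X_1,\ldots,X_m]$ by the ideal generated by $X_1^2,\ldots,X_m^2$ and by
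\[
\begin{cases}
X_I\ \text{ for } |I|=\frac{k+1}{2} &\text{if $k$ is odd,}\\
X_I-X_{I^c}\ \text{ for } |I|=\frac m2 &\text{if $k=m$ is even.}
\end{cases}
\]
\end{introthm}

The case $k\neq m$ is from \cite{SW19}, and the case $k=m$ is due to Ehrig and Stroppel \cite{ES16}. We treat both at once.

\subsection{Method and earlier work}
In \cite{SW19} the dimension of the homology is found from a cell partition. This requires local moves and an order on cup diagrams, a forest attached to each diagram, and the analysis of intersections of components in \cite{ES16}. Linear independence of the $L_\ba$ is a separate argument with dotted diagrams, and Theorem~\ref{thmC} is deduced from the Kazhdan--Lusztig basis of a parabolic Hecke module. None of these tools is needed here. In particular, we do not revisit the results of \cite{SW19} on Hecke modules.

Instead we let the word $w$ vary. If $w$ is reduced in the sense of Definition~\ref{def:reduced}, then every fiber of the last coordinate $Y^\eps_m(w)\to\Sph$ is a space of the same kind in $(\Sph)^{m-1}$. By induction, restriction from $(\Sph)^{m-1}$ to each fiber is an isomorphism in low degrees, so the corresponding Leray sheaves are constant. In higher degrees at most two fibers contribute. The resulting bound on the dimension is sharp.

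The underlying idea of projecting a Springer fiber to the line of the flag is classical, see \cite{Spa76}, \cite{Sri77}, and \cite{HS79} for the associated Leray sheaves. The closest use of it is by Kim \cite{Kim16}, who obtained the two-row Betti numbers from a stratification over which the projection is locally trivial, together with the vanishing of odd cohomology \cite{DLP88}. His count could replace the one in \cite{SW19}, by way of the homeomorphism of Remark~\ref{rem:homeo}. Our contribution is to carry the map to the product of spheres through the induction. This identifies the Leray sheaves directly, so that local triviality, odd vanishing and the homeomorphism all become unnecessary.

A different induction over an enlarged family of spaces was used in type $A$ by Eve and Strickland \cite{EvS12}, and an exotic analog of Theorem~\ref{thmD} is in \cite{SaW22}. The products \eqref{eq:L} are signed versions of two-row Specht polynomials. Treating the marker as a generator $d$ is the point of view of the blob algebra \cite{MS94}. Joining rays, as in Subsection~\ref{sub:last}, is essentially the gluing operation of \cite{SW19}.

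\subsection*{Notation and conventions}
Homology and cohomology have complex coefficients, and so are dual to each other. Our subspaces of $(\Sph)^m$ are compact and semialgebraic, hence triangulable, so their singular and sheaf cohomology agree. Signs $\pm$ are identified with $\pm1$.

\section{The homology basis and the proof of Theorem~\ref{thmD}}\label{sec:homology}

In this section $m\geq1$ and $0\leq l\leq m/2$ are arbitrary, and $r=m-2l$ is the number of rays.

\subsection{Removing the last vertex}\label{sub:last}
Let $\Delta_r$ be the set of signs which the rightmost of $r$ rays can have:
\[
\Delta_0=\emptyset,\qquad \Delta_1=\{+1,-1\},\qquad \Delta_r=\{+1\}\quad(r\geq2).
\]
Given a cup diagram $\ba$, we define $\ba'$ by removing the vertex $m$. If $m$ lies on a ray, this ray is deleted. If $m$ lies on a cup $(u,m)$, this cup becomes a ray at $u$ of the same sign.

\begin{lem}\label{lem:last}
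Let $l\geq1$. The assignment $\ba\mapsto\ba'$ gives bijections
\begin{align*}
\{\ba\in C^\eps(m,l)\mid m\text{ lies on a cup}\}&\longrightarrow C^{-\eps}(m-1,l-1),\\
\{\ba\in C^\eps(m,l)\mid m\text{ lies on a ray of sign }\delta\}&\longrightarrow C^{\delta\eps}(m-1,l)\qquad(\delta\in\Delta_r).
\end{align*}
\end{lem}
\begin{proof}
The inverse of the first map bends the rightmost ray up to a new vertex $m$. The inverse of the second adds a ray. Neither changes which of the old components are exposed. The first changes the number of cups by one, and the second adds a marker exactly if $\delta=-1$. This gives the parities.
\end{proof}

We also need to \emph{join} the two rightmost rays of a diagram to form a cup. Markers on the other components lie further to the left, so they stay exposed. The new cup is exposed if and only if there were exactly two rays. In that case we may give it either sign, and otherwise it has sign $+1$.

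\subsection{A basis of square-free polynomials}
Let $P_{m,l}=H_{2l}((\Sph)^m)$ be the span of the $z_U$ with $|U|=l$. Let $*$ be the linear involution $z_U\mapsto z_{U^c}$, and put
\[
P^\eps_{m,l}=\begin{cases}P_{m,l}&\text{if }2l<m,\\ \{f\in P_{m,l}\mid *f=\eps f\}&\text{if }2l=m.\end{cases}
\]
Since $*$ fixes no monomial, the second space has dimension $\frac12\binom ml=\binom{m-1}{l-1}$.

\begin{prop}\label{prop:basis}
The $L_\ba$ with $\ba\in C^\eps(m,l)$ form a basis of $P^\eps_{m,l}$.
\end{prop}
\begin{proof}
For $l=0$ there is one diagram, and $L_\ba=1$. For $l\geq1$ we use induction on $m$, Lemma~\ref{lem:last}, and the decomposition
\[
P_{m,l}=P_{m-1,l}\oplus z_mP_{m-1,l-1}.
\]
If $m$ lies on a cup $(u,m)$ of sign $\sigma$, then $L_\ba=\sigma z_uL_{\ba'}-z_mL_{\ba'}$. So these $L_\ba$ project to a basis of the second summand.

If $m$ lies on a ray, then $L_\ba=L_{\ba'}$. For $r\geq1$ these $L_\ba$ form a basis of $\bigoplus_{\delta\in\Delta_r}P^{\delta\eps}_{m-1,l}$, which is the whole first summand, both for $r=1$ and for $r\geq2$. This settles the case $r\geq1$.

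For $r=0$ we have found $\binom{m-1}{l-1}$ independent vectors, and it remains to see that they lie in $P^\eps_{m,l}$. Here $*$ exchanges the two variables in each factor $\sigma z_u-z_v$ of $L_\ba$, which multiplies that factor by $-\sigma$. The product of these signs is the parity $\eps$.
\end{proof}

\subsection{The fibers of the last coordinate}

\begin{defi}\label{def:reduced}
A word $w$ is \emph{reduced} if $w_{t+1}\neq-w_t$ for all $t$, and also $w_2\neq w_1$ if $r\geq2$. A point $y\in\Sph$ is \emph{special} for $w$ if $y=\delta w_r$ for some $\delta\in\Delta_r$.
\end{defi}

The word $(-p,q,\ldots,q)$ is reduced. If $w$ is reduced and $y$ is not special, then the longer word $(w,-y)$ is reduced as well. For $y\in\Sph$ put
\[
F_y=\{x\in(\Sph)^{m-1}\mid(x,y)\in Y^\eps_m(w)\}.
\]

\begin{lem}\label{lem:fibers}
Let $l\geq1$. Then
\[
F_y=\begin{cases}
Y^{-\eps}_{m-1}(w,-y)&\text{if $y$ is not special,}\\
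Y^{\delta\eps}_{m-1}(w_1,\ldots,w_{r-1})&\text{if $y=\delta w_r$ with $\delta\in\Delta_r$.}
\end{cases}
\]
\end{lem}
\begin{proof}
For $x_m=y$, the equation of a cup $(u,m)$ of sign $\sigma$ reads $x_u=\sigma(-y)$. This is the equation of a ray of sign $\sigma$ with letter $-y$. By Lemma~\ref{lem:last}, the diagrams in which $m$ lies on a cup therefore contribute $Y^{-\eps}_{m-1}(w,-y)$ to $F_y$. Those in which $m$ lies on a ray of sign $\delta$ contribute $Y^{\delta\eps}_{m-1}(w_1,\ldots,w_{r-1})$ if $y=\delta w_r$, and nothing otherwise.

It remains to show that for $y=\delta w_r$ the second contribution contains the first. Let $\bb\in C^{-\eps}(m-1,l-1)$. Its two rightmost rays, at vertices $u<v$, have signs $\sigma$ and $+1$, say. On $S_\bb(w,-y)$ we have $x_u=\sigma w_r$ and $x_v=-\delta w_r$, and hence $x_u=-\sigma\delta x_v$. Join these rays to a cup of sign $\sigma\delta$. This is allowed, because $\sigma=\delta=1$ if $r\geq2$. The resulting diagram $\bc$ has one more cup, and the product of its signs is $\delta$ times that of $\bb$. So $\bc$ has parity $\delta\eps$, and $S_\bb(w,-y)\subseteq S_\bc(w_1,\ldots,w_{r-1})$.
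\end{proof}

\begin{ex}
The space $\mathcal S^{3,3}$ is the chain of the three spheres $\{(x,-x,p)\}$, $\{(p,x,-x)\}$ and $\{(x,x,-p)\}$. The last coordinate maps the middle sphere homeomorphically onto $\Sph$. The two outer spheres are the fibers over the special points $\pm p$.
\end{ex}

\subsection{The homology of the topological Springer fiber}
We recall the Leray spectral sequence \cite[II.4.17]{God58}. Let $\pi\colon Y\to B$ be a continuous map of compact Hausdorff spaces and $\mathcal H^n=R^n\pi_*\C$. Restriction identifies the stalk $\mathcal H^n_y$ with $H^n(\pi^{-1}(y))$, and there is a spectral sequence $H^i(B,\mathcal H^n)\Rightarrow H^{i+n}(Y)$. From the latter we only need the inequality
\begin{equation}\label{eq:leray}
\dim H^*(Y)\leq\sum_n\dim H^*(B,\mathcal H^n).
\end{equation}

\begin{thm}\label{thm:key}
Let $w$ be a reduced word of length $m-2l$. Then the map $H_*(Y^\eps_m(w))\to H_*((\Sph)^m)$ is injective, and its image is $Q=\bigoplus_{j=0}^lP^\eps_{m,j}$.
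\end{thm}
\begin{proof}
Write $Y=Y^\eps_m(w)$. For $l=0$ this is a point. So let $l\geq1$ and use induction on $m$. It suffices to show that the image contains $Q$ and that $\dim H^*(Y)\leq\dim Q$.

\smallskip\noindent\emph{Step 1: The image contains $Q$.}
Let $j\leq l$, put $\eta=(-1)^{l-j}\eps$, and take $\bb\in C^\eta(m,j)$. Join the two rightmost rays $l-j$ times, each time giving the new cup the sign of the left one of the two rays. This preserves the number of markers, so it yields a diagram $\ba\in C^\eps(m,l)$ which contains all cups of $\bb$ with their signs.

The space $S_\ba(w)$ is a product of spheres, one for each cup. The sphere of a cup $(u,v)$ of sign $\sigma$ is parametrized by $y\mapsto(x_u,x_v)=(\sigma y,-y)$. Its class is $\sigma z_u-z_v$, because the antipodal map has degree $-1$. By the K\"unneth formula, the subproduct belonging to the cups of $\bb$ has class $L_\bb$. By Proposition~\ref{prop:basis} these classes span $P^\eta_{m,j}$. This equals $P^\eps_{m,j}$, since $j=l$ or $2j<m$.

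\smallskip\noindent\emph{Step 2: The dimension bound.}
Let $\pi\colon Y\to\Sph$ be the last coordinate. By Lemma~\ref{lem:fibers} the induction hypothesis applies to every fiber. It says that $H_*(F_y)$ embeds into $H_*((\Sph)^{m-1})$ with image
\[
\bigoplus_{j<l}P_{m-1,j}\quad\text{if $y$ is not special,}\qquad\quad
\bigoplus_{j<l}P_{m-1,j}\oplus P^{\delta\eps}_{m-1,l}\quad\text{if $y=\delta w_r$ is special.}
\]
Pulling back classes along the projection $Y\to(\Sph)^{m-1}$ gives a morphism from the constant sheaf with stalk $H^n((\Sph)^{m-1})$ to $\mathcal H^n$. On the stalk at $y$ it is the restriction $H^n((\Sph)^{m-1})\to H^n(F_y)$. For $n<2l$ this is bijective for every $y$, so $\mathcal H^n$ is constant. As $\dim H^*(\Sph)=2$, these sheaves contribute $2\sum_{j<l}\binom{m-1}{j}$ to \eqref{eq:leray}.

For $n>2l$ all stalks vanish. The sheaf $\mathcal H^{2l}$ has nonzero stalks only at the special points, so it is a direct sum of skyscraper sheaves. It contributes $\sum_{\delta\in\Delta_r}\dim P^{\delta\eps}_{m-1,l}$, which is $\binom{m-1}{l}$ if $r\geq1$ and $0$ if $r=0$. By Pascal's rule the total is
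\[
\sum_{j<l}\binom mj+\binom{m-1}{l-1}+\begin{cases}\binom{m-1}{l}&\text{if }r\geq1,\\0&\text{if }r=0,\end{cases}
\]
and in both cases this is $\dim Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:intro}]
Theorem~\ref{thm:key} for $w=(-p,q,\ldots,q)$ shows that $\gamma$ is injective, with
\begin{equation}\label{eq:image}
\operatorname{im}\gamma=\bigoplus_{j\leq\lfloor k/2\rfloor}P^+_{m,j}.
\end{equation}
Proposition~\ref{prop:basis} provides the basis.
\end{proof}

\subsection{Proof of Theorem~\ref{thmD}}
We have $H^*((\Sph)^m)=\C[X_1,\ldots,X_m]/\langle X_1^2,\ldots,X_m^2\rangle$, and the $X_I$ form the basis dual to the $z_I$. Since $\gamma$ is injective, restriction to $\Fib$ is a surjective algebra homomorphism. Its kernel is the annihilator of \eqref{eq:image}. For odd $k$ this is spanned by the $X_I$ with $|I|\geq\frac{k+1}2$. For even $k=m$ it is spanned by the $X_I-X_{I^c}$ with $|I|=\frac m2$ and the monomials of larger degree. The latter lie in the ideal generated by the former, since $X_i(X_I-X_{I^c})=X_{I\cup\{i\}}$ for $i\notin I$.\qed

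\section{The actions and the proof of Theorems~\ref{thmA} and~\ref{thmB}}

\subsection{Stacking one layer}
On $H_*((\Sph)^m)$ the map $s_i$, $i\geq1$, exchanges $z_i$ and $z_{i+1}$, and $d$ sends $z_1$ to $-z_1$. Let $e_i$ act as the operator $s_i-1$. For $g\in\{d,e_1,\ldots,e_{m-1}\}$ and a cup diagram $\ba$ of either parity, let $\ba g$ be the result of placing $g$ on top of $\ba$ and applying (R1)--(R3). Stacking does not block the path from a marker to the left edge, so $\ba g$ is a scalar multiple of a cup diagram. We extend $\ba\mapsto L_\ba$ linearly.

\begin{lem}\label{lem:layer}
We have $L_\ba.g=L_{\ba g}$. If $\ba g\neq0$, its diagram has as many cups as $\ba$. It has the same parity as $\ba$ for $g=e_i$, and the opposite parity for $g=d$.
\end{lem}
\begin{proof}
If $\ba g\neq0$, then by (R3) the number of rays is unchanged, and markers have only been removed in pairs. This proves the last two assertions.

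The picture $d$ toggles the component at vertex $1$. If this is a ray, then $L_\ba$ does not change and does not involve $z_1$. If it is a cup, then the operator $d$ turns its factor $\sigma z_1-z_v$ into $-\sigma z_1-z_v$, as required.

Now let $g=e_i$. Only the factors of the components at $i$ and $i+1$ matter. If $(i,i+1)$ is a cup of sign $\sigma$, then
\[
(\sigma z_i-z_{i+1}).e_i=-(1+\sigma)(z_i-z_{i+1}),
\]
which is (R2). Otherwise write the two factors as $f=f_1z_i+f_0$ and $h=h_1z_{i+1}+h_0$, where the coefficients involve neither $z_i$ nor $z_{i+1}$, and where a ray has the factor $1$. Then
\[
(fh).e_i=(z_i-z_{i+1})(f_0h_1-f_1h_0).
\]
The first factor belongs to the new unmarked cup $(i,i+1)$. The following table lists all configurations, with $u<v$. It uses that nested cups, and cups to the right of a ray, are unmarked.
\[
\begin{array}{l|c|c|c}
\text{components at $i$ and $i+1$}&f&h&f_0h_1-f_1h_0\\ \hline
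(u,i),\ (i+1,v)&\sigma z_u-z_i&\tau z_{i+1}-z_v&\sigma\tau z_u-z_v\\
(i,v),\ (i+1,u)&\sigma z_i-z_v&z_{i+1}-z_u&\sigma z_u-z_v\\
(v,i),\ (u,i+1)&z_v-z_i&\sigma z_u-z_{i+1}&\sigma z_u-z_v\\
(u,i),\ \text{ray}&\sigma z_u-z_i&1&1\\
\text{ray},\ (i+1,v)&1&z_{i+1}-z_v&1\\
\text{ray},\ \text{ray}&1&1&0
\end{array}
\]
In the first five rows, the last entry is the factor of the cup or ray obtained by connecting the two components and applying (R1). The last row is (R3).
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
Substitute $s_0=ds_1d$ and $s_i=1+e_i$ into $s_{i_1}\cdots s_{i_n}$ and expand. This writes the operator $s$ as a sum of words in $d$ and the $e_i$, each containing $d$ an even number of times. Smoothing all crossings writes the stacked picture as the sum of the same words.

The outcome of (R1)--(R3) depends only on how the strands are connected and on the number of markers modulo $2$ on each component. So the rules may be applied one layer at a time. Let $\ba\in C^+(m,j)$. By Lemma~\ref{lem:layer}, the skein calculus produces a linear combination $\bb$ of diagrams in $C^+(m,j)$ with $L_\bb=L_\ba.s$. By Proposition~\ref{prop:intro}, the image of $\gamma$ is therefore stable, and $\ba.s=\bb$.\qed

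\subsection{Proof of Theorem~\ref{thmB}}
We may assume that $k$ is odd, so that every diagram in our basis has a ray. By Lemma~\ref{lem:layer}, a generator sends $L_\ba$ to $L_{\ba d}$, where $\ba d$ is $\ba$ with the component at vertex $1$ toggled. Toggling the leftmost ray as well restores the parity and leaves the polynomial unchanged. This shows that the image of $\gamma$ is stable, and gives the stated rule. Finally, $d$ commutes with $s_2,\ldots,s_{m-1}$ and with $s_0s_1$, which negates the first two coordinates.\qed

\section{Springer theory and the proof of Theorem~\ref{thmC}}

\subsection{Proof of Theorem~\ref{thmC}}
Square-free polynomials are the same as functions on the cube $\{\pm1\}^m$, compatibly with signed permutations. In these terms $*$ is multiplication by $z_1\cdots z_m$. Let $\Omega$ be the half of the cube on which $z_1\cdots z_m=1$. It is stable under $\WD$.

On $\Omega$ the monomials $z_U$ and $z_{U^c}$ agree with each other and with $\frac12(z_U+z_{U^c})$. By \eqref{eq:image} for $k=m$, one of these three polynomials lies in $\operatorname{im}\gamma$. Hence restriction maps $\operatorname{im}\gamma$ onto the space of functions on $\Omega$. Both spaces have dimension $2^{m-1}$, so $H_*(\mathcal S^{m,m})$ is the permutation module of $\Omega$.

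The group $\WD$ is transitive on $\Omega$, and the stabilizer of $(1,\ldots,1)$ is $S_m$. The subgroup $\WC$ acts on the last $m-1$ coordinates by all signed permutations, and these coordinates determine a point of $\Omega$. So it is also transitive, with stabilizer $S_{m-1}$.\qed

\subsection{Decomposition into irreducibles}
Let $V_{((n-j),(j))}$ be the representation of the group of signed permutations of $n$ variables on the square-free polynomials of degree $j$. This is the usual model of the irreducible module with the indicated bipartition.

\begin{cor}\label{cor:irreps}
Let $0\leq j\leq\lfloor k/2\rfloor$.
\begin{enumerate}
\item The $\WD$-module $H_{2j}(\Fib)$ is irreducible. It is the restriction of $V_{((m-j),(j))}$ if $2j<m$, and the $*$-invariant half of this restriction if $2j=m$.
\item If $2j<m$, then as a $\WC$-module
\[
H_{2j}(\Fib)\cong V_{((m-1-j),(j))}\oplus V_{((j-1),(m-j))},
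\]
where the second summand is absent for $j=0$. The generators of $A$ act by $+1$ on the first summand and by $-1$ on the second. If $2j=m$, then $H_{2j}(\Fib)\cong V_{((j-1),(j))}$.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{eq:image} the module is $P^+_{m,j}$. It has a basis consisting of the $z_U$, or of the $z_U+z_{U^c}$ if $2j=m$. The even sign changes act on these vectors by pairwise distinct characters, and $S_m$ permutes them transitively. This proves (1).

Let $P'_j$ be the space of square-free polynomials of degree $j$ in $z_2,\ldots,z_m$. Then $P_{m,j}=P'_j\oplus z_1P'_{j-1}$ is the decomposition into the $+1$ and $-1$ eigenspaces of $d$. The involution $*$ commutes with $\WD$ and maps $z_1P'_{j-1}$ onto $P'_{m-j}$. For $2j=m$ it thus exchanges the two summands, and $P^+_{m,j}$ projects isomorphically onto $P'_j$. This proves (2).
\end{proof}

\begin{rem}
In \cite{SW19} these modules are matched with Springer's by quoting Lusztig's induction theorem \cite[Theorem 1.3]{Lus04} and Shoji's description of the Springer correspondence \cite{Sho79}. That comparison uses only the isomorphism types in Theorem~\ref{thmC} and Corollary~\ref{cor:irreps}, so it applies without change.
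\end{rem}

\end{document}
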